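\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\AT}{\mathrm{AT}}
\newcommand{\chil}{\chi_{\ell}}
\newcommand{\chip}{\chi_{OL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\claim}[2]{\smallskip{\bf Claim #1.}~{\it #2}~~}

\begin{document}
\title{The Alon--Tarsi number of a quasi-line graph is asymptotically its chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every quasi-line graph $G$ has Alon--Tarsi number at most
$\chi(G)+O(\chi(G)^{19/20})$. Hence the Gravier--Maffray conjecture holds
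asymptotically for quasi-line graphs, even for online list-coloring. For line
graphs of multigraphs, this extends Kahn's theorem on the list chromatic index
to the Alon--Tarsi number, with a power saving in the error term.
\end{abstract}

\section{Introduction}

Galvin~\cite{Galvin} showed that the line graph of a bipartite multigraph can be
colored from any lists whose size is its chromatic number. The List Edge Coloring
Conjecture asserts this for the line graph of every multigraph. Gravier and
Maffray proposed that excluding an induced claw is already enough.

\begin{conj}[Gravier--Maffray~\cite{GM}]\label{GMconj}
Every claw-free graph $G$ satisfies $\chil(G)=\chi(G)$.
\end{conj}

Recent preprints prove this for elementary graphs~\cite{NVS} and for claw-free
perfect graphs~\cite{MNS}, and prove the same equality for circular-arc
graphs~\cite{Tao}. For line graphs of multigraphs, Kahn~\cite{Kahn} showed that
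$\chil(G)=(1+o(1))\chi(G)$. For line graphs of simple graphs, error terms much
smaller than Kahn's (and than ours) are due to H\"aggkvist and Janssen~\cite{HJ}
and to Molloy and Reed~\cite{MR}.

These asymptotic proofs make random choices that depend on the lists. So they do
not bound the online list chromatic number $\chip(G)$, nor the Alon--Tarsi number
$\AT(G)$, which bounds both $\chil(G)$ and $\chip(G)$ from above. The Alon--Tarsi
method has given sharp results for special families of line
graphs~\cite{EG,Glynn,HJ,SchauzPrime}. The obstacle in general is that it needs a
signed count of colorings to be nonzero, and this count can vanish. For example,
the line graph of $K_{3,3}$ has $\chi=3$ and $\AT=4$.

Cranston and Rabern~\cite{CR} studied quasi-line graphs in connection with the
Borodin--Kostochka conjecture, whose original form was recently proved by
Wang~\cite{Wang}. Combining Alon--Tarsi orientations with kernels, they showed
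that a quasi-line graph with $\Delta\ge 69$ and $\omega<\Delta$ has
$\chip\le\Delta-1$. This saves two colors over the greedy bound. We show that on
this class the Alon--Tarsi method alone saves almost every color that can be
saved.

\begin{thm}\label{MainThm}
There is a constant $k_0$ such that if $G$ is a quasi-line graph with
$\chi(G)\le k$ and $k\ge k_0$, then
\[
\chil(G)\le\chip(G)\le\AT(G)\le k+13k^{19/20}.
\]
\end{thm}

As in~\cite{CR}, the starting point is the structure theorem of Chudnovsky and
Seymour. We use it in the form stated in~\cite[Theorem~1.3]{CR}; the terms are
explained in Section~\ref{defns}.

\begin{thm}[\cite{CS}]\label{Structure}
If a connected quasi-line graph has no non-linear homogeneous pair of cliques,
then it is a circular interval graph or a composition of linear interval strips.
\end{thm}

In Section~\ref{reduction} we reduce Theorem~\ref{MainThm} to line graphs of
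multigraphs. The reduction loses nothing: among the $k$-colorable quasi-line
graphs, a line graph has the largest Alon--Tarsi number. In
Section~\ref{linegraphs} we treat line graphs. We split a multigraph into a small
number of bipartite pieces, each of which has a nonzero signed count of colorings
by a result of Glynn. We then show that the pieces can be recombined without
cancellation, at a cost of one color per piece.

We have not optimized the exponent $19/20$. Our proof does not cover claw-free
graphs that are not quasi-line. Also, because of its error term,
Theorem~\ref{MainThm} does not imply the theorem of~\cite{CR} when $\omega$ is
very close to $\Delta$.

\subsection{Definitions}\label{defns}

Graphs are finite and simple. Multigraphs are finite and, unless we say
otherwise, loopless. For a multigraph $H$, we write $L(H)$ for its line graph,
$\chi'(H)$ for its chromatic index, $E(v)$ for the set of edges at $v$, and
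$\mu(uv)$ for the number of edges joining $u$ and $v$. A graph is
\emph{quasi-line} if each neighborhood is a union of two cliques.

Disjoint cliques $A$ and $B$ form a \emph{homogeneous pair} if each vertex outside
$A\cup B$ is adjacent to all or none of $A$, and to all or none of $B$. We put no
condition on their sizes. The pair is \emph{non-linear} if some four vertices of
$A\cup B$ induce a cycle.

A \emph{circular interval graph} is given by distinct points on a circle and a
family of arcs; two points are adjacent when some arc contains both. Replacing
the circle by a line gives the \emph{linear interval graphs}. A \emph{linear
interval strip} is a linear interval graph together with two cliques $X$ and $Y$,
which are respectively an initial and a final segment of its vertex order. Let
$J$ be a directed multigraph, with loops allowed, and let $(G_e,X_e,Y_e)$ for
$e\in E(J)$ be disjoint linear interval strips. The \emph{ends at} $u\in V(J)$ are
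the sets $X_e$ such that $u$ is the tail of $e$ and the sets $Y_e$ such that $u$
is the head of $e$. The \emph{composition} of the strips arises from the union of
the $G_e$ by turning the union of the ends at $u$ into a clique, for every $u$.

We use the Chernoff bounds and the symmetric Local Lemma~\cite{AS}. The latter
says that if each of finitely many events has probability at most $p$ and is
mutually independent of all but at most $d$ others, and $ep(d+1)\le1$, then with
positive probability none of them occurs.

\subsection{Coloring from Graph Polynomials}

Polynomials have rational coefficients. Call a polynomial \emph{$K$-AT} if it has
a nonzero term in which every exponent is less than $K$. Equivalently, it lies
outside the ideal $I_K$ generated by the $K$th powers of the variables. In
particular, \emph{every divisor of a $K$-AT polynomial is $K$-AT}; we use this
often.

The graph polynomial of $G$ is $P_G=\prod_{uv\in E(G)}(x_u-x_v)$, and $\AT(G)$ is
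the least $K$ such that $P_G$ is $K$-AT. For a set $S$, let $D(S)$ be the
Vandermonde polynomial, that is, the polynomial of the complete graph on $S$.
These products are defined up to an overall sign, which never matters.

\begin{thm}[Alon--Tarsi~\cite{AT}, Schauz~\cite{SchauzPaint}]\label{ATthm}
Every graph $G$ satisfies $\chi(G)\le\chil(G)\le\chip(G)\le\AT(G)$.
\end{thm}

We need two ways to multiply a $K$-AT polynomial by more factors and keep it
$K$-AT. A polynomial is \emph{alternating in $S$} if it changes sign whenever two
variables indexed by $S$ are exchanged. Such a polynomial is divisible by $D(S)$.

\begin{lem}\label{Alternating}
Let $Q$ be alternating in each of the disjoint sets $S_1,\ldots,S_j$. If $Q$ is
$K$-AT, then so is $Q\cdot D(S_1)\cdots D(S_j)$.
\end{lem}
\begin{proof}
Let $\lambda$ extract the coefficient of the monomial in which every variable has
exponent $K-1$. Some monomial $g$ has $\lambda(Qg)\ne0$. Let $\Gamma$ be the
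product of the symmetric groups on the $S_i$, and put
$g'=\sum_{\pi\in\Gamma}\sgn(\pi)\,\pi(g)$. Since $\lambda$ is invariant under
$\Gamma$, we get $\lambda(Qg')=|\Gamma|\lambda(Qg)\ne0$. So $Qg'$ is $K$-AT, and
$D(S_1)\cdots D(S_j)$ divides $g'$.
\end{proof}

The next lemma lets us undo the identification of two nonadjacent vertices whose
common neighbors form a clique.

\begin{lem}\label{Fold}
Let $v$ and $w$ be distinct indices outside a set $C$, and put
$f(z)=\prod_{u\in C}(z-x_u)$. Let $R$ be a polynomial divisible by
$D(C\cup\{v\})$, and form $R'$ from $R$ by setting $x_w=x_v$. If $R'$ is $K$-AT,
then so is $f(x_w)R$.
\end{lem}
\begin{proof}
Write $D=D(C\cup\{v\})$. Since $D$ divides $R'$, it is $K$-AT, so $|C|+1\le K$.
Division with remainder in the variable $z$ gives
\[
z^K=(z-x_v)f(z)g(z)+r(z),\qquad \deg_z r\le|C|.
\]
We have $r(x_u)=x_u^K$ for each $u\in C\cup\{v\}$. This is a linear system for the
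coefficients of $r$, with determinant $\pm D$. By Cramer's rule, $D$ times each
coefficient lies in $I_K$. Hence $(x_w-x_v)f(x_w)g(x_w)D\in I_K$. As $R-R'$ is
divisible by $(x_w-x_v)D$, we obtain
\[
f(x_w)g(x_w)R\equiv f(x_w)g(x_w)R' \pmod{I_K}.
\]
The polynomial $fg$ is monic of degree $K-1$ in $z$. So the coefficient of
$x_w^{K-1}$ on the right is $R'$. Thus both sides are $K$-AT, and so is the
divisor $f(x_w)R$.
\end{proof}

For a multigraph $H$, it is convenient to work with
\[
F_H=\prod_{v\in V(H)}D(E(v)).
\]
This is $P_{L(H)}$ times one extra factor $D(S)$ for each class $S$ of parallel
edges, and $P_{L(H)}$ is alternating in each such class. By
Lemma~\ref{Alternating}, $F_H$ is $K$-AT if and only if $\AT(L(H))\le K$.

\section{Reduction to Line Graphs}\label{reduction}

Let $a(k)$ be the maximum of $\AT(L(H))$ over all multigraphs $H$ with
$\chi'(H)\le k$. Stars show that $a(k)\ge k$, and $a(k)\le 2k-1$ since $L(H)$ has
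maximum degree at most $2k-2$. This section proves the following.

\begin{thm}\label{Reduction}
Every quasi-line graph $G$ with $\chi(G)\le k$ has $\AT(G)\le a(k)$.
\end{thm}

We treat in turn the three structures that appear in Theorem~\ref{Structure}.

\subsection{Handling circular interval graphs}

For list-coloring, the next lemma is a special case of Tao's theorem~\cite{Tao},
which also uses the polynomial method. We deduce the form we need from
Lemma~\ref{Fold}.

\begin{lem}\label{Circular}
Every circular interval graph $G$ has $\AT(G)=\chi(G)$.
\end{lem}
\begin{proof}
Fix a proper coloring $\varphi$ with $k=\chi(G)$ colors. Let $S\subseteq V(G)$
contain every color. For $v\in S$ and a color $c\ne\varphi(v)$, let $p_c(v)$ be the
last vertex of $S$ with color $c$ that precedes $v$ in the circular order. Put
\[
W_S=\prod_{v\in S}\ \prod_{c\ne\varphi(v)}\bigl(x_v-x_{p_c(v)}\bigr).
\]
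If $S=V(G)$ and $u$ precedes $v$ in one of the arcs defining $G$, then
$u=p_{\varphi(u)}(v)$, because the vertices in that arc have distinct colors. So
$P_G$ divides $W_{V(G)}$. We show by induction on $|S|$ that $W_S$ is $k$-AT.

If $|S|=k$, then $W_S=\pm D(S)^2$. Since $D(S)$ is $k$-AT,
Lemma~\ref{Alternating} applies. Otherwise, choose $w\in S$ whose color is
repeated in $S$, and let $v$ be the previous vertex of $S$ with that color. Let
$C=\{p_c(w):c\ne\varphi(w)\}$, and define $f$ as in Lemma~\ref{Fold}. Now
$W_S=f(x_w)R$, where $R$ is the product of the factors indexed by $S-w$.

The set $C\cup\{v\}$ consists of the last vertex of each color before $w$. So if
$y$ and $y'$ are in this set and $y'$ comes later, then $y=p_{\varphi(y)}(y')$.
Hence $D(C\cup\{v\})$ divides $R$. Setting $x_w=x_v$ turns $R$ into $W_{S-w}$, so
we are done by induction and Lemma~\ref{Fold}.
\end{proof}

\subsection{Handling homogeneous pairs of cliques}

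We first show that, within a homogeneous pair, a missing matching is as good as
having no edges at all. A special case is the known fact that the complete
$r$-partite graph with parts of size 2 has Alon--Tarsi number $r$
(see~\cite{Hefetz,CR}).

\begin{lem}\label{Matching}
Let $(A,B)$ be a homogeneous pair of cliques in $G$, where
$A=\{a_1,\ldots,a_r\}$, $B=\{b_1,\ldots,b_s\}$, and $r\le s$. Suppose that $a_i$ and
$b_i$ are nonadjacent for each $i\le r$. If $G^*$ is formed by deleting all edges
between $A$ and $B$, then $\AT(G^*)=\AT(G)$.
\end{lem}
\begin{proof}
Put $Q=P_{G^*}$ and $R=\prod_{i\le r}\prod_{j\ne i}(x_{a_i}-x_{b_j})$. Now $Q$ divides
$P_G$, which divides $QR$. So it suffices to show that if $Q$ is $K$-AT, then so is
$QR$. Let $R_1=R\cdot D(\{b_{r+1},\ldots,b_s\})$ and
$T=\sum_\pi\sgn(\pi)\,\pi(R_1)$, where $\pi$ runs over the permutations of $B$.

The polynomial $T$ is alternating in $B$. It is also alternating in $A$, since
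exchanging $a_i$ and $a_j$ has the same effect on $R_1$ as exchanging $b_i$ and
$b_j$. The degree of $R_1$ is $r(s-1)+\binom{s-r}2=\binom r2+\binom s2$, so
$T=c\,D(A)D(B)$ for a constant $c$. To see that $c\ne0$, give the $x_{b_j}$
distinct values and set $x_{a_i}=x_{b_i}$. The term for $\pi$ vanishes unless $\pi$
fixes $b_1,\ldots,b_r$, and the remaining terms are equal and nonzero.

Since $Q$ is alternating in $A$ and in $B$, Lemma~\ref{Alternating} gives
$QT\notin I_K$. But $QT=\sum_\pi\pi(QR_1)$, which would lie in $I_K$ if $QR$ did.
\end{proof}

The subgraph in the next proof is a standard device in the ordinary coloring of
quasi-line graphs~\cite{CO,KR}. What we add is that passing to it does not lower
the Alon--Tarsi number.

\begin{lem}\label{Homogeneous}
If a quasi-line graph $G$ has a non-linear homogeneous pair of cliques $(A,B)$,
then $G$ has a proper quasi-line subgraph $G^-$ with $\AT(G)\le\AT(G^-)$.
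\end{lem}
\begin{proof}
Consider the bipartite graph of non-edges between $A$ and $B$. Take a maximum
matching $M$ and a minimum vertex cover $A_1\cup B_1$, with $A_1\subseteq A$ and
$B_1\subseteq B$. By K\H{o}nig's theorem, the cover consists of one vertex from each
pair in $M$. Put $A_2=A\setminus A_1$ and $B_2=B\setminus B_1$, so $A_2$ is complete
to $B_2$. Let $M'$ be the set of pairs in $M$ that meet $B_1$, and let
$A_3\subseteq A_2$ be the set of their other vertices. Form $G^-$ from $G$ by deleting
every edge between $A$ and $B$ except those between $A_2$ and $B_2$.

\claim{1}{$\AT(G)\le\AT(G^-)$.}
Define three graphs that differ from $G$ only between $A$ and $B$. In $G_0$, all
pairs between $A$ and $B$ are edges, except those in $M$. In $G_1$, all are edges,
except those meeting $A_1\cup A_3$. In $G_2$, all are edges, except those meeting
$A_1$ and those in $M'$. Apply Lemma~\ref{Matching} to the homogeneous pair
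$(A_1\cup A_3,B)$ in $G_0$, then to $(A_3,B)$ in $G_2$, and then to $(B_1,A_2)$ in
$G_2$. Since $G\subseteq G_0$, we get
\[
\AT(G)\le\AT(G_0)=\AT(G_1)=\AT(G_2)=\AT(G^-).
\]

\claim{2}{$G^-$ is a proper subgraph of $G$ and is quasi-line.}
By non-linearity, there are $a,a'\in A$ and $b,b'\in B$ such that $ab$ and $a'b'$
are edges of $G$, while $ab'$ and $a'b$ are not. These two edges cannot both join
$A_2$ to $B_2$, so $G^-\ne G$.

Let $z$ be $a$, or $b$, or a vertex outside $A\cup B$ that is complete to
$A\cup B$. Now $N_G(z)$ contains a vertex of $A$ and a vertex of $B$ that are
nonadjacent. So $N_G(z)$ is the union of a clique $Q_1$ meeting $A$ and a clique
$Q_2$ meeting $B$. By homogeneity, $A\cup(Q_1\setminus B)$ and
$B\cup(Q_2\setminus A)$ are cliques of $G^-$, and they cover $N_G(z)\cup A\cup B$.
This handles every outside vertex complete to $A\cup B$ and, taking $z=a$ or $z=b$,
every vertex of $A\cup B$. The neighborhood of any other vertex induces the same
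graph in $G^-$ as in $G$.
\end{proof}

\subsection{Handling strips}

The idea here is to merge all the vertices of a strip that share a color. What
remains is essentially a line graph.

\begin{lem}\label{Strips}
If $G$ is a composition of linear interval strips and $\chi(G)\le k$, then
$\AT(G)\le a(k)$.
\end{lem}
\begin{proof}
Let $G$ be composed along $J$ from the strips $(G_e,X_e,Y_e)$. When $e$ is a loop,
replace $Y_e$ by $Y_e\setminus X_e$; this does not change $G$.

We can represent $G_e$ as the intersection graph of closed subintervals of
$[0,1]$, so that $X_e$ consists of the intervals containing $0$ and $Y_e$ of those
containing $1$. Indeed, number the vertices $1,\ldots,n$ in order and give vertex
$i$ the interval from $i$ to $\max N[i]$. Extend the intervals of $X_e$ to $0$ and
those of $Y_e$ to $n+1$, and rescale.

More generally, define a \emph{system} to be a finite family $V_e$ of closed
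subintervals of $[0,1]$ for each $e\in E(J)$, together with a $k$-coloring of all
the intervals. Here $X_e$ and $Y_e$ again denote the members of $V_e$ containing
$0$ and $1$. We require that intersecting members of a family get distinct colors,
and that for each $u\in V(J)$ each color occurs at most once in total among the
ends at $u$. The polynomial $Q$ of a system has a \emph{strip factor} $x_y-x_z$ for
each intersecting pair $y,z$ in a family. For each $u\in V(J)$, it also has an
\emph{end factor} $x_y-x_z$ for each pair $y,z$ lying in different ends at $u$.

A $k$-coloring of $G$ gives a system whose polynomial is divisible by $P_G$. So it
suffices to show that the polynomial of every system is $a(k)$-AT. We use induction
on the number of intervals.

\smallskip
{\bf Case 1: some family $V_e$ repeats a color.}
Let $v$ and $w$ be consecutive intervals of that color in $V_e$, with $v$ on the
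left. Replace both by their convex hull, with the same color and with variable
$x_v$. The colors in each end are unchanged, so we get a smaller system; let $Q'$
be its polynomial. Let $C$ be the set of intervals in $V_e$ that meet both $v$ and
$w$. Each contains the right endpoint of $v$, so the members of $C\cup\{v\}$
intersect pairwise. Thus $Q=\pm f(x_w)R$, with $f$ and $R$ as in Lemma~\ref{Fold}.
After we set $x_w=x_v$ in $R$, each other interval of $V_e$ that meets $v$ or $w$ has
exactly one strip factor with $x_v$, and the end factors become those of $Q'$. So
$R'$ divides $Q'$, and we finish by induction and Lemma~\ref{Fold}.

\smallskip
{\bf Case 2: no family repeats a color, and some interval $v$ avoids $0$ and $1$.}
Now $x_v$ occurs only in strip factors, so its degree in $Q$ is at most
$k-1<a(k)$. The leading coefficient of $Q$ in $x_v$ is, up to sign, the polynomial
of the system without $v$. Again we finish by induction.

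\smallskip
{\bf Case 3: no family repeats a color, and every interval contains $0$ or $1$.}
Form a multigraph $H$ on $V(J)$ together with a new vertex $m_e$ for each
$e\in E(J)$. If $e$ has tail $u$ and head $u'$, then each interval in $X_e\cap Y_e$
becomes an edge $uu'$, each in $X_e\setminus Y_e$ becomes an edge $um_e$, and each in
$Y_e\setminus X_e$ becomes an edge $m_eu'$. The conditions on the coloring show that
$H$ is loopless and properly $k$-edge-colored. The polynomial $D(E(u))$ contains the
end factors at $u$, as well as a factor for each pair within a single end at $u$.
Two members of $V_e$ that share no end give a factor of $D(E(m_e))$. So $Q$ divides
$F_H$, which is $a(k)$-AT.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Reduction}]
Choose a counterexample $G$ with $|V(G)|+|E(G)|$ minimum. It is connected, since
the polynomials of different components use disjoint variables. By
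Lemma~\ref{Homogeneous}, it has no non-linear homogeneous pair of cliques. Now
Theorem~\ref{Structure} and Lemmas~\ref{Circular} and~\ref{Strips} give a
contradiction.
\end{proof}

\section{Line Graphs}\label{linegraphs}

It remains to bound $a(k)$.

\begin{thm}\label{LineThm}
If $k$ is sufficiently large and $H$ is a multigraph with $\chi'(H)\le k$, then
$\AT(L(H))\le k+13k^{19/20}$.
\end{thm}

If $H$ is $t$-regular, then $F_H$ has degree $(t-1)|E(H)|$. We call the coefficient
of $\prod_e x_e^{t-1}$ in $F_H$ the \emph{central coefficient} of $H$. The proof has
three steps. Lemma~\ref{Prime} supplies multigraphs whose central coefficient is
nonzero. Lemma~\ref{Gaps} combines them. Lemma~\ref{Decompose} shows that every
multigraph is nearly a union of few such pieces.

The first lemma is a form of Glynn's theorem~\cite{Glynn} on the coefficients of
the $(p-1)$st power of the determinant. We include a short proof.

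\begin{lem}\label{Prime}
If $p$ is an odd prime, then every $(p-1)$-regular bipartite multigraph has a
nonzero central coefficient.
\end{lem}
\begin{proof}
Put $t=p-1$. Let the parts be $A$ and $B$, let $E$ be the edge set, and order each
$E(v)$. For $c\colon E\to\{0,\ldots,t-1\}$, let $\sgn_v(c)$ be the sign of $c$ on
$E(v)$ if this restriction is a bijection, and $0$ otherwise. Put
$\alpha(c)=\prod_{v\in A}\sgn_v(c)$ and $\beta(c)=\prod_{v\in B}\sgn_v(c)$. Expanding
each Vandermonde determinant shows that the central coefficient is
\[
\pm\sum_c\alpha(c)\beta(t-1-c)=\pm\langle\alpha,\beta\rangle,
\]
where $\langle\alpha,\beta\rangle=\sum_c\alpha(c)\beta(c)$.

View $\alpha$ as a vector in $(\mathbb C^t)^{\otimes E}$. A \emph{copy} of $\alpha$
is its image under a permutation of $E$; in particular, $\beta$ is a copy. Each
copy is a tensor product of determinants, so it is fixed by
$\mathrm{SL}_t(\mathbb C)$. We claim that for each copy $\alpha'$ and each
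transposition $\tau=(e\,f)$,
\begin{equation}\label{flip}
\langle\alpha,\alpha'\rangle+\langle\alpha,\tau\alpha'\rangle\equiv0\pmod p.
\end{equation}
Write $\alpha$ and $\alpha'$ as matrices $X$ and $Y$, with rows indexed by
$(c(e),c(f))$ and columns by the rest of $c$. Let $g\in\mathrm{SL}_t(\mathbb C)$.
Since $g$ fixes $\alpha'$ and the inverse transpose of $g$ fixes $\alpha$, the
integer matrix $T=YX^{\mathsf T}$ commutes with $g\otimes g$. The symmetric and
exterior squares of $\mathbb C^t$ are irreducible and non-isomorphic. So Schur's
lemma gives $T=a\,\mathrm{Id}+bP$, where $P$ exchanges the two tensor factors. Both
$a$ and $b$ are entries of $T$, so they are integers. The left side of
\eqref{flip} is $\tr T+\tr PT=(a+b)(t^2+t)$, which is divisible by $p$.

Applying \eqref{flip} repeatedly gives
$\langle\alpha,\beta\rangle\equiv\pm\langle\alpha,\alpha\rangle
=\pm(t!)^{|A|}\not\equiv0\pmod p$.
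\end{proof}

A union of such pieces may have central coefficient zero, because colorings that
mix the pieces can cancel those that do not. To rule out mixing, we leave a gap in
the exponents between consecutive pieces. H\"aggkvist and Janssen~\cite{HJ} also
forbid chosen exponents at each vertex in their treatment of complete graphs.

\begin{lem}\label{Gaps}
Let $t$ be even, and let $H$ be the edge-disjoint union of $t$-regular spanning
subgraphs $H_1,\ldots,H_m$, each with nonzero central coefficient. Then $F_H$ is
$m(t+1)$-AT.
\end{lem}
\begin{proof}
Put $s=t/2$, $n=|V(H)|$, and $N=m(t+1)-1$. For $1\le i\le m$, let
$L_i=\{(i-1)s,\ldots,is-1\}$. For $a\in L_i$, let $a^*=N-i-a$, and put
$S_i=L_i\cup\{a^*:a\in L_i\}$. As $a$ increases from $0$ to $ms-1$, the value $a^*$
strictly decreases from $N-1$ to $ms$. So $S=S_1\cup\cdots\cup S_m$ has $mt$
elements. Let
\[
Q=\prod_{v\in V(H)}\det\bigl(x_e^{\,a}\bigr)_{e\in E(v),\,a\in S}.
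\]
The determinant at $v$ is alternating in $E(v)$, so $F_H$ divides $Q$. It suffices
to show that $\prod_i\prod_{e\in E(H_i)}x_e^{N-i}$ has nonzero coefficient in $Q$.

This coefficient is a signed count of labelings of the half-edges. At each vertex
every label in $S$ is used once, and the two labels on each edge of $H_i$ sum to
$N-i$. Fix such a labeling.

\claim{1}{For $a\in L_i$, each half-edge labeled $a$ or $a^*$ lies on an edge of
$H_i$ whose labels are $a$ and $a^*$.}
We use induction on $a$. Each smaller value accounts for $n$ edges, and each $H_j$
has $ns$ edges. So the smaller values account for all edges of
$H_1,\ldots,H_{i-1}$, and for all labels less than $a$. An edge with a label $a^*$ is
not among these edges. Hence it lies in some $H_j$ with $j\ge i$, and its other label
is at least $a$. Its labels sum to $N-j$, and also to at least $a+a^*=N-i$. So $j=i$
and the other label is $a$. The $n$ half-edges labeled $a^*$ are thus paired with all
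$n$ half-edges labeled $a$. This proves the claim.

\smallskip
So the labelings that we count are exactly those that use $S_i$ on $H_i$, with edge
sums $N-i$, for each $i$. Up to a fixed sign, the sign of such a labeling is the
product of the signs of its restrictions to the $H_i$. The set $S_i$ is symmetric
under $a\mapsto N-i-a$. Hence the order-preserving bijection from $S_i$ to
$\{0,\ldots,t-1\}$ identifies the pairs with sum $N-i$ with the pairs with sum $t-1$.
Therefore our coefficient is, up to sign, the product of the central coefficients
of the $H_i$.
\end{proof}

\begin{cor}\label{Pieces}
Let $p$ be an odd prime, and let $H$ be the edge-disjoint union of
$H_0,H_1,\ldots,H_m$. Suppose that $\Delta(H_0)\le d$ and that each $H_i$ with
$i\ge1$ is bipartite with $\Delta(H_i)\le p-1$. Then $\AT(L(H))\le mp+2d$.
\end{cor}
\begin{proof}
Let $H'=H_1\cup\cdots\cup H_m$. Take two copies of $H'$. For each $v$ and each
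$i\ge1$, join the two copies of $v$ by $p-1-d_{H_i}(v)$ parallel edges, and put these
in piece $i$. Each piece is now $(p-1)$-regular. It is also bipartite, as we see by
exchanging the sides in the second copy. By Lemmas~\ref{Prime} and~\ref{Gaps}, the
polynomial of this larger multigraph is $mp$-AT. So its divisor $F_{H'}$ is too.

Now $F_H=\pm F_{H'}F_{H_0}\prod(x_e-x_f)$, with one factor for each common endpoint
of an edge $e$ of $H'$ and an edge $f$ of $H_0$. The part of $F_H$ with least total
degree in the variables of $H_0$ is $\pm F_{H'}F_{H_0}\prod x_e$. Each variable has
exponent at most $2d$ in $\prod x_e$, and each variable of $H_0$ has degree less
than $2d$ in $F_{H_0}$. So $F_H$ is $(mp+2d)$-AT.
\end{proof}

The color classes of an edge-coloring are bipartite pieces, but there are $k$ of
them, and each piece costs us an extra color. We need far fewer pieces, whose
maximum degrees still sum to about $k$. A random bipartition of the vertices is
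efficient for edges of small multiplicity, while edges of large multiplicity
should follow the given edge-coloring. The next proof does both at once. Its
merging step is a local version of the swap rounding of Chekuri, Vondr\'ak, and
Zenklusen~\cite{CVZ}. Fitting light edges around a random matching of heavy edges
follows an idea used for stochastic matching~\cite{BDH}.

\begin{lem}\label{Decompose}
Let $k$ be sufficiently large, let $\eps=k^{-1/20}$, and let $m$ be an integer with
$\eps^{-16}/2\le m\le2\eps^{-16}$. Every multigraph $H$ with $\chi'(H)\le k$ is the
edge-disjoint union of $H_0,H_1,\ldots,H_m$, where $\Delta(H_0)\le\eps k$ and each
$H_i$ with $i\ge1$ is bipartite with $\Delta(H_i)\le(1+10\eps)k/m$.
\end{lem}
\begin{proof}
Fix a proper $k$-edge-coloring, and write $V=V(H)$. A pair of vertices $uv$ is
\emph{heavy} if $\mu(uv)\ge\eps^{10}k$. Edges joining heavy pairs are \emph{heavy},
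and all other edges are \emph{light}. Let $d_1(v)$ and $d_0(v)$ count the heavy and
the light edges at $v$. A \emph{pattern} is a triple $(M,A,B)$, where $M$ is a
matching of heavy pairs and $A,B$ are disjoint sets of vertices not covered by $M$.
A light edge \emph{crosses} the pattern if it joins $A$ to $B$. Each $H_i$ with
$i\ge1$ will come from one random pattern.

\smallskip
{\bf The initial patterns.}
Put $h=\lceil2\log_2k\rceil$, $r=\lfloor(1-\eps)2^h/(2k)\rfloor$, and
$\theta=2r/2^h$. Note that $(1-2\eps)/k\le\theta\le(1-\eps)/k$. For each color $c$,
let $M_c$ be the set of heavy pairs joined by an edge of color $c$, and let $U_c$ be
the set of vertices not covered by $M_c$. Form a list of $2^h$ patterns. For each
$c$, it has $r$ copies of $(M_c,U_c,\emptyset)$ and $r$ copies of
$(M_c,\emptyset,U_c)$. The remaining entries are split equally between
$(\emptyset,V,\emptyset)$ and $(\emptyset,\emptyset,V)$.

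The proportion of the list in which a heavy pair $uv$ lies in $M$ is
$\theta\mu(uv)$. The proportions with $v\in A$ and with $v\in B$ both equal
$q_v=(1-\theta d_1(v))/2$. Since $1\ge\eps+\theta k$, we have
\begin{equation}\label{qv}
2q_v\ge\eps+\theta d_0(v).
\end{equation}

{\bf Merging.}
Put $\gamma=\eps^{3/2}$ and $\ell=\lceil\eps^{-2}\rceil$. We merge two patterns, with
matchings $M'$ and $M''$, as follows. Mark each heavy pair independently with
probability $\gamma$. The unmarked pairs in $M'\cup M''$ form a graph on $V$ with
maximum degree at most 2. Delete all edges of every component with more than $\ell$
vertices, and call the components of the resulting graph \emph{cells}. Each cell
picks one of the two input patterns by an independent fair coin. In the output, a
vertex lies in $A$, or in $B$, exactly when it does so in the pattern picked by its
cell. A pair lies in $M$ exactly when both its vertices are in one cell and it lies
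in the matching picked by that cell. The output is again a pattern.

Place the initial list at the leaves of a complete binary tree of height $h$, and
merge up the tree, using fresh randomness at each node. Let $(M,A,B)$ be the random
pattern at the root.

\claim{1}{Each vertex $v$ has $\Pr(v\in A)=\Pr(v\in B)=q_v$, and each heavy pair
$uv$ has $\Pr(uv\in M)\ge(1-3\eps)\mu(uv)/k$.}
Given the inputs of a merge, the probability that $v\in A$ in the output is the
average of the two input indicators, and likewise for $B$. This gives the first
statement. The two vertices of a pair in $M'\cup M''$ lie in one cell unless the pair
is marked or lies on a path of $\ell$ unmarked pairs of $M'\cup M''$. This happens with
probability at most $\gamma+\ell(1-\gamma)^\ell\le2\gamma$. Hence
$\Pr(uv\in M)\ge(1-2\gamma)^h\theta\mu(uv)$. The claim follows, since
$2\gamma h\le\eps$.

\smallskip
For a vertex $u$ and a set $S$ of light edges at $u$, define
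\[
Y_A(S)=\sum_{uv\in S}\frac{\one[v\in A]}{q_v},
\]
where parallel edges give separate terms. Define $Y_B(S)$ similarly, and put
$\sigma=2\eps^4k$.

\claim{2}{If $Y$ is $Y_A(S)$ or $Y_B(S)$, then $\E\bigl|Y-|S|\bigr|\le\sigma$ and
$\Pr(Y>|S|+\eps^2k)\le\exp(-\eps^{-4}/8)$.}
By symmetry, take $Y=Y_A(S)=\sum_vw_v\one[v\in A]$. By \eqref{qv}, each
$w_v\le2\eps^9k$, and $\sum_vw_v\le2k/\eps$. So $\sum_vw_v^2\le\sigma^2$. Let $Y_j$
be the average of this sum over the $n_j=2^{h-j}$ patterns at height $j$. Thus
$Y_0=|S|$ and $Y_h=Y$.

Condition on everything below height $j$ and on the marks at height $j$. Now
$Y_j-Y_{j-1}$ is a sum of terms $\pm\delta/(2n_j)$ with independent fair signs, one
for each cell of each merge at height $j$. Here $\delta$ is the difference between
the contributions of that cell in the two inputs. A vertex that lies in $A$ in
either input has degree at most 1 in $M'\cup M''$, so each cell has at most two such
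vertices. Therefore $\sum\delta^2\le2\sigma^2$ within each merge.

Revealing the coins one at a time, we see that $Y-|S|$ is the final value of a
martingale. Each increment is a fair sign times a quantity determined by the past,
and the squared increments always sum to at most
$\sum_{j=1}^h\sigma^2/(2n_j)\le\sigma^2$. Hence $\E(Y-|S|)^2\le\sigma^2$, which gives
the first bound. The inequality $\cosh x\le e^{x^2/2}$ yields
$\E e^{\lambda(Y-|S|)}\le e^{\lambda^2\sigma^2/2}$ for all $\lambda$. So
$\Pr(Y>|S|+y)\le e^{-y^2/(2\sigma^2)}$ for $y>0$, which gives the second.

\smallskip
For a light edge $e=uv$, let $\pi_e$ be the probability that $e$ crosses $(M,A,B)$.
Call $e$ \emph{exceptional} if $\pi_e<2(1-\eps)q_uq_v$. Let $H_0$ consist of the
exceptional edges.

\claim{3}{$\Delta(H_0)\le\eps k$.}
Let $S$ be the set of exceptional edges at $u$. By Claims~1 and~2,
\[
2(1-\eps)q_u|S|\ge\sum_{e=uv\in S}\frac{\pi_e}{q_v}
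=\E\bigl[\one[u\in B]\,Y_A(S)+\one[u\in A]\,Y_B(S)\bigr]\ge2q_u|S|-2\sigma.
\]
Since $2q_u\ge\eps$, we get $|S|\le2\sigma/\eps^2=4\eps^2k\le\eps k$.

\claim{4}{There are patterns $(M_i,A_i,B_i)$, for $1\le i\le m$, such that the
following hold at every vertex $u$.}
\begin{enumerate}
\item[(a)] Each heavy pair $uv$ lies in at least $(1-4\eps)m\mu(uv)/k$ of the $M_i$.
\item[(b)] Each light edge $uv$ that is not exceptional crosses at least
$2(1-2\eps)q_uq_vm$ of the patterns.
\item[(c)] If $S$ is the set of all light edges at $u$, then $Y_{A_i}(S)$ and
$Y_{B_i}(S)$ are at most $d_0(u)+\eps^2k$ for every $i$.
\end{enumerate}
Take $m$ independent copies of the random pattern. Each count in (a) and (b) is
binomial with mean at least $\eps^{-6}/4$, and the required value is at most
$1-\eps$ times the mean. By the Chernoff bound and Claim~2, the probability that
something fails at $u$ is at most $(k+2m)\exp(-\eps^{-4}/8)$.

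To bound the dependencies, give each vertex its own coin in each merge, and let a
cell use the coin of its first vertex in a fixed ordering of $V$. The output of a
merge at $v$ is then determined by the inputs, marks, and coins at vertices within
distance $\ell$ of $v$ in $H$. So failure at $u$ is determined by the random choices
at vertices within distance $h\ell+1$ of $u$. It is therefore mutually independent of
all but at most $k^{2h\ell+4}=\exp(O(\eps^{-2}\log^2k))$ other failures. The Local
Lemma proves the claim.

\claim{5}{The lemma is true.}
Fix the patterns from Claim~4. Distribute the edges joining each heavy pair as
evenly as possible among those $H_i$ for which $M_i$ contains the pair. By (a), each
receives at most $k/((1-4\eps)m)+1$ of these edges. This is at most
$(1+10\eps)k/m$, because $k/m\ge\eps^{-4}/2$.

Put each light edge that is not exceptional into $H_i$, where $i$ is chosen
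uniformly and independently from the patterns that it crosses. The light edges of
$H_i$ join $A_i$ to $B_i$, and its heavy edges lie on a matching that avoids
$A_i\cup B_i$. So $H_i$ is bipartite. By (b), (c), and \eqref{qv}, the expected degree
in $H_i$ of a vertex $u\in A_i\cup B_i$ is at most
\[
\frac{d_0(u)+\eps^2k}{2(1-2\eps)q_um}
\le\frac{d_0(u)+\eps^2k}{(1-2\eps)m\,(\theta d_0(u)+\eps)}
\le\frac1{(1-2\eps)m\theta}\le(1+5\eps)\frac km .
\]
By the Chernoff bound, this degree exceeds $(1+10\eps)k/m$ with probability at most
$\exp(-\eps^2k/(3m))\le\exp(-\eps^{-2}/6)$. Each such event is mutually independent of
all but at most $(k+1)m$ others. A second application of the Local Lemma finishes
the proof.
\end{proof}

Now we put the three steps together.

\begin{proof}[Proof of Theorem~\ref{LineThm}]
Let $\eps=k^{-1/20}$. By Bertrand's postulate, there is a prime $p$ with
$\eps^{-4}\le p-1\le2\eps^{-4}$. Put $m=\lceil(1+10\eps)k/(p-1)\rceil$, so
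$\eps^{-16}/2\le m\le2\eps^{-16}$. Lemma~\ref{Decompose} splits $H$ into a subgraph of
maximum degree at most $\eps k$ and $m$ bipartite subgraphs of maximum degree at most
$p-1$. Since $p+m\le\eps^{-19}=\eps k$, Corollary~\ref{Pieces} gives
\[
\AT(L(H))\le mp+2\eps k\le(1+10\eps)k+p+m+2\eps k\le k+13\eps k.\qedhere
\]
\end{proof}

Theorem~\ref{MainThm} follows from Theorems~\ref{ATthm}, \ref{Reduction},
and~\ref{LineThm}. It transfers every upper bound on the chromatic number of
quasi-line graphs to online list-coloring, up to a lower-order term. For example,
King and Reed~\cite{KR} proved that quasi-line graphs satisfy
$\chi\le\lceil(\Delta+1+\omega)/2\rceil$, and Chudnovsky and Ovetsky~\cite{CO} proved
that they satisfy $\chi\le3\omega/2$. Hence we get the following.

\begin{cor}
Every quasi-line graph $G$ satisfies
\[
\chip(G)\le\AT(G)\le\min\Bigl\{\frac{\Delta(G)+\omega(G)}2,\ \frac{3\omega(G)}2\Bigr\}
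+O\bigl(\omega(G)^{19/20}\bigr).
\]
\end{cor}

\begin{thebibliography}{99}
\small
\bibitem{AS} N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, 4th ed.,
Wiley, 2016.
\bibitem{AT} N.~Alon and M.~Tarsi, Colorings and orientations of graphs,
\emph{Combinatorica} 12 (1992), 125--134.
\bibitem{BDH} S.~Behnezhad, M.~Derakhshan, and M.~Hajiaghayi, Stochastic matching
with few queries: $(1-\eps)$ approximation, \emph{Proc. STOC} 2020.
\bibitem{CVZ} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen, Multi-budgeted matchings
and matroid intersection via dependent rounding, \emph{Proc. SODA} 2011.
\bibitem{CO} M.~Chudnovsky and A.~Ovetsky, Coloring quasi-line graphs,
\emph{J. Graph Theory} 54 (2007), 41--50.
\bibitem{CS} M.~Chudnovsky and P.~Seymour, The structure of claw-free graphs, in
\emph{Surveys in Combinatorics 2005}, Cambridge Univ. Press, 153--171.
\bibitem{CR} D.~W.~Cranston and L.~Rabern, List-coloring claw-free graphs with
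$\Delta-1$ colors, arXiv:1508.03574.
\bibitem{EG} M.~N.~Ellingham and L.~Goddyn, List edge colourings of some
1-factorable multigraphs, \emph{Combinatorica} 16 (1996), 343--352.
\bibitem{Galvin} F.~Galvin, The list chromatic index of a bipartite multigraph,
\emph{J. Combin. Theory Ser. B} 63 (1995), 153--158.
\bibitem{Glynn} D.~G.~Glynn, The conjectures of Alon--Tarsi and Rota in dimension
prime minus one, \emph{SIAM J. Discrete Math.} 24 (2010), 394--399.
\bibitem{GM} S.~Gravier and F.~Maffray, Choice number of 3-colorable elementary
graphs, \emph{Discrete Math.} 165/166 (1997), 353--358.
\bibitem{HJ} R.~H\"aggkvist and J.~Janssen, New bounds on the list-chromatic index
of the complete graph and other simple graphs, \emph{Combin. Probab. Comput.} 6
(1997), 295--313.
\bibitem{Hefetz} D.~Hefetz, On two generalizations of the Alon--Tarsi polynomial
method, \emph{J. Combin. Theory Ser. B} 101 (2011), 403--414.
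\bibitem{Kahn} J.~Kahn, Asymptotics of the list-chromatic index for multigraphs,
\emph{Random Structures Algorithms} 17 (2000), 117--156.
\bibitem{KR} A.~D.~King and B.~A.~Reed, Bounding $\chi$ in terms of $\omega$ and
$\Delta$ for quasi-line graphs, \emph{J. Graph Theory} 59 (2008), 215--228.
\bibitem{MNS} S.~Mishra, N.~Narayanan, and U.~Shankar, Claw-free perfect graphs are
chromatic-choosable, arXiv:2611.01068.
\bibitem{MR} M.~Molloy and B.~Reed, Near-optimal list colorings, \emph{Random
Structures Algorithms} 17 (2000), 376--402.
\bibitem{NVS} N.~Narayanan, N.~K.~Vasudevan, and K.~Somasundaram, Elementary graphs
are chromatic-choosable, arXiv:2610.16258.
\bibitem{SchauzPaint} U.~Schauz, Flexible color lists in Alon and Tarsi's theorem,
and time scheduling with unreliable participants, \emph{Electron. J. Combin.} 17
(2010), R13.
\bibitem{SchauzPrime} U.~Schauz, Proof of the List Edge Coloring Conjecture for
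complete graphs of prime degree, \emph{Electron. J. Combin.} 21(3) (2014), P3.43.
\bibitem{Tao} R.~Tao, List colouring of circular-arc graphs, arXiv:2611.20947.
\bibitem{Wang} H.~Wang, A proof of the Borodin--Kostochka conjecture,
arXiv:2612.33470.
\end{thebibliography}
\end{document}
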